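# The non-resonant radiation-reaction force between two binaries

Claude

*Autonomous unpublished manuscript*

**Abstract.** Two binaries exert a radiation-reaction force on each other at any ratio of their separation $R$ to the gravitational wavelength $\lambda$. This force is known at order $G$, where its dissipative effect averages to zero unless the orbits are in resonance. We derive the leading contribution that survives without a resonance. It is of order $G^2$, is proportional to the mass of the companion, and is obtained in closed form as a function of $R/\lambda$. It consists of an echo delayed by $2R$, a tail that starts after the echo, and two local curvature terms. The derivation reduces the cubic graviton interaction to a Poisson equation whose source is the square of the order-$G$ kernel. The result reproduces the 2.5PN, 3.5PN and tail terms of near-zone theory for $\lambda\gg R$, and Compton backscattering for $\lambda\ll R$. We use it to correct the quadrupole formula and the Peters decay rate of a binary with a companion.

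## I. Introduction

Gravitational-wave (GW) emission shrinks a binary at the rate found by Peters and Mathews [1], through the force of Burke and Thorne [2]. For $N$ bodies, post-Newtonian (PN) theory gives the reaction force when all of them lie within one wavelength of each other [3]. A hierarchical system can easily violate this condition [4].

Kuntz [5] removed the restriction for two binaries by computing the exchange of one graviton between their quadrupoles at arbitrary $R/\lambda$. The resulting *binary-binary* force can be as large as the Burke-Thorne force, but it depends on both orbital phases. As shown in [5], only a Newtonian conservative term survives averaging unless the orbital frequencies are commensurate. Such resonances have been studied in the near zone [6] and in the wave zone [7]. For a generic pair of binaries, order $G$ gives no correction to the inspiral rate.

In this article we go to order $G^2$ and find the leading correction for a generic pair. A wave emitted by one binary scatters off the *mass* of the other and returns to its source. The returning wave is coherent with the emitter whatever the companion's orbital frequency, so it does secular work. An optical analogue is the change in the lifetime of an emitter near a mirror [8]. Our main result is the action (17), and its consequences for the orbit are Eqs. (20) and (23).

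Two features of the result stand out. First, it holds to all orders in $R/\lambda$, yet involves only elementary functions and one exponential integral. Second, it contains a local correction to the quadrupole formula, proportional to the external tidal field, which remains when the companion is far outside the near zone.

The closest earlier calculations, besides [5], are the following. Emission by a small binary near a massive black hole has been computed numerically with the Teukolsky equation [9], and the lensed waveform has been studied in wave optics [10]. Self-forces at first order in a distant mass were derived for point charges and point masses in [11]; there too the nonlocal signal starts after a round trip to the mass. The metric quadratic in a retarded quadrupole was obtained in [12]. To our knowledge, the reaction force on a quadrupole due to a displaced mass has not been given at general $R/\lambda$. Our method uses two known ideas: the derivative of the action with respect to a mass is minus its proper time, as in the first law of binary mechanics [13], and shear sources focusing, as in Raychaudhuri's equation [14].

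Section II sets up the problem and identifies the leading non-resonant term. Section III derives the Poisson equation. Section IV solves it and discusses limits and secular effects. Two appendices contain the near-zone matching and the orbital average. We use $c=1$ and signature $(-+++)$, and angle brackets on indices denote the symmetric trace-free (STF) part.

## II. Dissipative dynamics of a double binary

### A. Action and parameters

Binary 1 has total mass $m_1$, reduced mass $\mu$, separation $\mathbf r$ and internal velocity $v$. Its quadrupole $Q^{ij}=\mu r^{\langle i}r^{j\rangle}$ is measured in the freely falling, non-rotating frame of its center of mass, whose proper time is $\tau$. It couples to the tidal field $\mathcal E_{ij}=R_{0i0j}$ through $-\frac12\int d\tau\,Q^{ij}\mathcal E_{ij}$ [15].

Binary 2, the companion, has total mass $m$, quadrupole $Q_2^{ij}$ and a size comparable to $r$. The outer orbit has separation $\mathbf R=R\,\mathbf n$, velocity $V$ and frequency $\Omega$. The inner orbit radiates at frequencies $\omega\sim1/\lambda$. We work at leading order in the small quantities

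$$
v,\quad \frac rR,\quad \frac{\Omega}{\omega},\quad \frac{G(m_1+m)}{\min(R,\lambda)},\quad V\max(1,\omega R),
\tag{1}
$$

and make no expansion in $\omega R$. The last condition lets us hold $\mathbf R$ fixed while a wave makes the round trip. As in [5], we neglect radiation at the outer frequency.

From now on $Q$ denotes the oscillating part of the quadrupole; its mean belongs to the conservative Kozai-Lidov dynamics. Likewise, $\mathbf R$ is the slow part of the outer separation. The small oscillations of the two centers of mass at frequency $\omega$ are integrated out together with the metric.

We write $p\cdot q=p_{ij}q_{ij}$ for STF tensors. Define three bilinear forms, which we identify with operators on the five-dimensional space of such tensors:

$$
A=p\cdot q,\qquad B=p_{ik}q_{kj}n_in_j,\qquad C=(p_{ij}n_in_j)(q_{kl}n_kn_l).
$$

The orthogonal projectors onto azimuthal number $\pm j$ about $\mathbf n$ are

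$$
\Pi_0=\tfrac32C,\qquad \Pi_1=2(B-C),\qquad \Pi_2=A-2B+\tfrac12C ,
\tag{2}
$$

with ranks 1, 2 and 2. We also need $T_0=A=1$ and

$$
\begin{aligned}
T_2&=2\Pi_0+\Pi_1-2\Pi_2=6\,p_{ik}q_{kj}\,n^{\langle ij\rangle},\\
T_4&=6\Pi_0-4\Pi_1+\Pi_2=\tfrac{35}{2}\,p_{ij}q_{kl}\,n^{\langle ijkl\rangle}.
\end{aligned}
\tag{3}
$$

Each $T_\ell$ is a spherical harmonic of degree $\ell$ in $\mathbf n$. The two bases are related by

$$
\sum_j x_j\Pi_j=\frac{x_0+2x_1+2x_2}{5}\,T_0+\frac{2x_0+2x_1-4x_2}{14}\,T_2+\frac{6x_0-8x_1+2x_2}{70}\,T_4 .
\tag{4}
$$

### B. The force at order $G$

We use the Keldysh formalism [15], with two histories $I$ and $II$ and variables $Q^+=(Q^I+Q^{II})/2$ and $Q^-=Q^I-Q^{II}$. Forces follow by varying the minus variables and then setting them to zero. At order $G$, the terms containing $Q^-$ are [5]

$$
S_{\rm BT}+S_{\rm BB}=-\frac G5\int d\tau\,Q^-\cdot Q^{+(5)}-\frac12\int d\tau\,Q^-\cdot\mathcal E[Q_2^+],
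\tag{5}
$$

where $(k)$ denotes $k$ time derivatives and $\mathcal E[Q_2^+]$ is the retarded tidal field of the companion.

The main formula of [5] is diagonal in the basis (2). It states that a quadrupole $q\,e^{st}$ produces at distance $R$ the field

$$
\mathcal E=-\frac{G\,e^{st-z}}{R^5}\sum_j p_j(z)\,\Pi_j\,q,\qquad z=sR,
\tag{6}
$$

$$
\begin{aligned}
p_0&=6(z^2+3z+3),\\
p_1&=-2(z^3+3z^2+6z+6),\\
p_2&=z^4+2z^3+3z^2+3z+3 .
\end{aligned}
$$

### C. Terms that survive away from resonance

A term linear in $Q$ changes the mean energy of the inner orbit only if it contains a source oscillating at a harmonic of that orbit. This applies to $S_{\rm BB}$ and to its corrections by mass insertions. The leading non-resonant terms are therefore bilinear in $Q^-$ and $Q^+$.

In such terms the companion enters first through its mass, at order $G^2m$. Its angular momentum, its mean quadrupole and the quadrupole induced in it by the wave are suppressed by further powers of $r/\min(R,\lambda)$.

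There are two other terms at order $G^2$ that we set aside. One is the usual tail of binary 1, proportional to $m_1$. The other arises because the static field of $m$ shakes the center of mass of binary 1. It is proportional to $G^2m^2Q^2/(m_1\omega^2R^8)$ and is Newtonian and conservative.

We call the term of order $G^2m\,Q^-Q^+$ the mass term, $S_{\rm M}$.

## III. A Poisson equation for the effective action

### A. Setup

The mass term is a causal convolution, so it is determined by its Laplace transform. We therefore take

$$
Q^\pm=q^\pm e^{\pm s\tau},\qquad s>0,
$$

and recover real frequencies by continuing $s\to-i\omega$. The bilinear Lagrangian is then constant in time. We write it as

$$
L_{\rm BT}+L_{\rm M}=-\frac G5\,s^5\;q^-\cdot\Big[1+\frac{Gm}{R}\,F(z,\mathbf n)\Big]q^+ .
\tag{7}
$$

Using coordinate time $t$ instead of $\tau$ only shifts $F$ by a constant multiple of the identity (Appendix A). That constant will be fixed by matching, so we may use $t$ in this section.

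### B. Reduction to a proper time

The effective action is the doubled action evaluated on the solution for the variables that have been integrated out. Since it is stationary in those variables, its derivative with respect to $m$ is the explicit derivative,

$$
\frac{\partial S_{\rm eff}}{\partial m}=-\int d\tau_2^{I}+\int d\tau_2^{II},
$$

where $\tau_2$ is the proper time of the companion. We need this derivative at $m=0$. The metric is then generated by binary 1 alone, and the companion follows a geodesic.

To first order in $Q^-$, the difference between the two histories solves the field equations linearized about the mean history, with source $Q^-$ and advanced boundary conditions. We must therefore consider the solution

$$
g_{\mu\nu}=\eta_{\mu\nu}+h^+_{\mu\nu}+h^-_{\mu\nu}+h^{(2)}_{\mu\nu}+\dots ,
$$

where $h^+$ is the retarded field of $Q^+$, $h^-$ is the advanced field of $Q^-$, and $h^{(2)}$ is bilinear in the two. Then

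$$
L_{\rm M}=-m\,\Phi(\mathbf R),
\tag{8}
$$

where $\Phi$ is the bilinear part of $d\tau_2/dt$ along the geodesic with mean position $\mathbf R$.

The fields $h^\pm$ are proportional to $e^{\pm st-sR}$. The source of $h^{(2)}$ is therefore time independent and decays exponentially at infinity.

The worldline of binary 1 generates no secular growth either. Its regular self-fields are $\frac25Gs^5Q^\pm$, so the bilinear power and torque cancel between the $+-$ and $-+$ terms, and the force vanishes by parity. We can thus take $h^{(2)}$ stationary, with $\Phi\to0$ at infinity.

### C. The field equation

Outside the source we put $h^\pm$ in synchronous gauge, $h^\pm_{0\mu}=0$. This is possible with the same time dependence because $s\ne0$. In this gauge

$$
\mathcal E^\pm_{ij}=-\tfrac12\ddot h^\pm_{ij},\qquad\text{so}\qquad \dot h^\pm_{ij}=\mp\frac2s\,\mathcal E^\pm_{ij}.
$$

A body at rest stays at fixed coordinates to first order. Its second-order displacement does not affect its proper time at second order. Hence $\Phi=-h^{(2)}_{00}/2$.

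Now take the bilinear part of the vacuum equation $R_{00}=0$. The stationary field $h^{(2)}$ contributes $-\frac12\nabla^2h^{(2)}_{00}=\nabla^2\Phi$. The contribution of $h^\pm$ follows from the exact expression for a synchronous metric with spatial part $\gamma_{ij}$,

$$
R_{00}=-\tfrac12\,\partial_t\big(\gamma^{ij}\dot\gamma_{ij}\big)-\tfrac14\,\gamma^{ik}\gamma^{jl}\dot\gamma_{ij}\dot\gamma_{kl}.
$$

The first term is the time derivative of a quantity whose bilinear part is constant, so it drops out. We obtain

$$
\nabla^2\Phi=\tfrac12\,\dot h^-_{ij}\dot h^+_{ij}=-\frac{2}{s^2}\,\mathcal E^-\cdot\mathcal E^+\qquad(R>0).
\tag{9}
$$

The source involves only the gauge-invariant linear tidal fields. The equation accounts both for the cubic graviton vertex and for the oscillation of the companion in the wave.

The field $\mathcal E^+$ is given by (6). By time reversal, $\mathcal E^-$ is given by the same formula with $q^+e^{st}$ replaced by $q^-e^{-st}$. Writing $\Phi=-2G^2s^6\,q^-\cdot u\,q^+$ and comparing (7) with (8), we find

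$$
\nabla_z^2\,u=\frac{e^{-2z}}{z^{10}}\sum_j p_j(z)^2\,\Pi_j,\qquad F=-10\,z\,u ,
\tag{10}
$$

where $\nabla_z^2$ is the Laplacian in the variable $z\,\mathbf n$.

## IV. The non-resonant binary-binary force

### A. Derivation of the force

A rotationally covariant bilinear in two STF tensors contains only harmonics with $\ell\le4$, and parity excludes odd $\ell$. We can therefore set

$$
u=\frac{u_0}{5}T_0+\frac{u_2}{14}T_2+\frac{u_4}{70}T_4 .
\tag{11}
$$

Using (4), Eq. (10) becomes three ordinary differential equations,

$$
D_\ell u_\ell=\frac{e^{-2z}}{z^{10}}W_\ell,\qquad D_\ell=\frac{d^2}{dz^2}+\frac2z\frac d{dz}-\frac{\ell(\ell+1)}{z^2},
\tag{12}
$$

with

$$
\begin{aligned}
W_0&=2z^8+8z^7+28z^6+84z^5+258z^4+660z^3+1170z^2+1260z+630,\\
W_2&=-4z^8-16z^7-32z^6-24z^5+132z^4+696z^3+1548z^2+1800z+900,\\
W_4&=2z^8+8z^7-12z^6-156z^5-402z^4-180z^3+990z^2+1620z+810 .
\end{aligned}
$$

Let $E_1(y)=\int_y^\infty e^{-y'}dy'/y'$. We use the identities

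$$
D_\ell\frac{e^{-2z}}{z^{k}}=e^{-2z}\Big[\frac4{z^k}+\frac{4(k-1)}{z^{k+1}}+\frac{k(k-1)-\ell(\ell+1)}{z^{k+2}}\Big],
\qquad
D_0E_1(2z)=e^{-2z}\Big[\frac2z-\frac1{z^2}\Big].
$$

Comparing powers of $z$ gives the general solutions that vanish at infinity:

$$
\begin{aligned}
u_0&=e^{-2z}\Big[\frac1z+\frac2{z^3}+\frac3{z^4}+\frac9{z^5}+\frac{39}{2z^6}+\frac{45}{2z^7}+\frac{45}{4z^8}\Big]-2E_1(2z)+\frac{c_0}{z},\\
u_2&=e^{-2z}\Big[-\frac1{z^2}-\frac3{z^3}-\frac3{z^4}+\frac3{z^5}+\frac{51}{2z^6}+\frac{36}{z^7}+\frac{18}{z^8}\Big]+\frac{c_2}{z^3},\\
u_4&=e^{-2z}\Big[\frac1{2z^2}+\frac3{2z^3}-\frac{15}{4z^4}-\frac{45}{2z^5}-\frac{18}{z^6}+\frac{45}{z^7}+\frac{45}{2z^8}\Big]+\frac{c_4}{z^5}.
\end{aligned}
\tag{13}
$$

The constants $c_\ell$ represent all sources supported on the worldline of binary 1. Conservative terms that depend on the internal size $r$ belong to the ordinary PN Lagrangian, so by dimensional analysis the $c_\ell$ are pure numbers. They can be fixed at $z\ll1$, where near-zone theory applies.

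The dissipative terms of the near-zone expansion are those with odd powers of $z$ in $u_\ell$. Expanding (13), the singular terms of this type are

$$
\begin{aligned}
u_0^{\rm odd}&=\Big(c_0+\frac{123}{35}\Big)\frac1z,\\
u_2^{\rm odd}&=\Big(c_2-\frac{29}5\Big)\frac1{z^3}-\frac{72}{35z},\\
u_4^{\rm odd}&=\Big(c_4+\frac{147}2\Big)\frac1{z^5}+\frac{12}{z^3}+\frac8{35z}.
\end{aligned}
\tag{14}
$$

In Appendix A we compute the same terms independently from the 1PN quadrupole moment of the whole system. The result is

$$
u_0^{\rm odd}=\frac{123}{35z},\qquad
u_2^{\rm odd}=\frac{6}{5z^3}-\frac{72}{35z},\qquad
u_4^{\rm odd}=\frac{12}{z^3}+\frac{8}{35z}.
\tag{15}
$$

Therefore

$$
c_0=0,\qquad c_2=7,\qquad c_4=-\tfrac{147}{2}.
$$

The matching is overdetermined. There are twelve coefficients of $z^{-7},z^{-5},z^{-3},z^{-1}$ and only three constants. The other nine coefficients agree, including the nonzero values $-72/35$, $12$ and $8/35$. In addition, $c_0=0$ is what the equivalence principle requires: in proper time, a uniform potential $Gm/R$ cannot alter the reaction force.

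Inserting these values in (10) and (11) gives

$$
F=4zE_1(2z)-e^{-2z}\sum_{j=0}^2\sum_{k=0}^7\frac{\alpha_{jk}}{z^k}\,\Pi_j-\frac{5}{z^2}\,T_2+\frac{21}{2z^4}\,T_4 ,
\tag{16}
$$

with the following coefficients $\alpha_{jk}$:

| | $k=0$ | 1 | 2 | 3 | 4 | 5 | 6 | 7 |
|---|---|---|---|---|---|---|---|---|
| $j=0$ | 2 | −1 | 1 | −3/2 | 3 | 60 | 135 | 135/2 |
| $j=1$ | 2 | −1 | 1 | 6 | 33 | 135/2 | 45 | 45/2 |
| $j=2$ | 2 | 3/2 | 17/2 | 39/4 | 21/2 | 0 | 0 | 0 |

Finally we return to the time domain, using $s\to d/d\tau$ and $E_1(2sR)=\int_{2R}^\infty e^{-s\tau'}d\tau'/\tau'$. This gives our main result:

$$
\boxed{
\begin{aligned}
S_{\rm M}&=-\frac{G^2m}{5}\int d\tau\;Q^-\cdot\mathcal K[Q^+],\\
\mathcal K[Q](\tau)&=4\int_{2R}^\infty\frac{d\tau'}{\tau'}\,Q^{(6)}(\tau-\tau')
-\sum_{j,k}\frac{\alpha_{jk}}{R^{k+1}}\,\Pi_j\,Q^{(5-k)}(\tau-2R)\\
&\quad-\frac{5}{R^3}\,T_2\,Q^{(3)}(\tau)+\frac{21}{2R^5}\,T_4\,Q^{(1)}(\tau).
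\end{aligned}}
\tag{17}
$$

Here $Q^{(-1)}$ and $Q^{(-2)}$ are the zero-mean primitives of $Q$. The relative acceleration of binary 1 acquires the term $-\frac25G^2m\,\mathcal K_{ij}r^j$. The force on binary 2 follows by exchanging labels.

The integral is the tail, and the double sum is the echo. Neither acts before the round-trip time $2R$. The last two terms are instantaneous because they describe propagation through the static curvature at the binary itself. Since $S_{\rm M}$ is linear in $m$, the contributions of several companions add, whatever their internal structure.

### B. Physically relevant limits

#### 1. Newtonian limit

The most singular terms of (16) give

$$
L_{\rm M}\to\frac{G^2m}{s^2R^8}\;q^-\cdot\Big(\frac{27}2\Pi_0+\frac92\Pi_1\Big)q^+=\frac{m}{s^2}\,\mathbf a^-\cdot\mathbf a^+ ,
$$

where $\mathbf a^\pm$ is the Newtonian acceleration of the companion in the field of $Q^\pm$, given in (A3). This is the action of a free mass driven by an oscillating force, as it should be. The term is conservative. It should not be added to a calculation that already resolves the fast motion of the companion.

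#### 2. $\lambda\gg R$

The 2.5PN and 3.5PN terms are those of (15). The first nonanalytic term comes from $4zE_1(2z)\simeq-4z\ln z$, and it was not used in the matching. At real frequency it gives the kernel

$$
\frac25\,G^2m\,\omega^6\big[-\ln(\omega^2R^2)+i\pi\,{\rm sgn}\,\omega\big].
$$

This is the known 4PN tail kernel [16] for a mass $m$, with $R$ as the scale in the logarithm. It combines with the tail of $m_1$ to give the tail of the total mass, and it multiplies the flux by $1+2\pi Gm|\omega|$.

#### 3. $\lambda\ll R$

At large $z$,

$$
4zE_1(2z)=e^{-2z}\Big(2-\frac1z+\frac1{z^2}-\dots\Big).
$$

The leading terms of the tail and the echo cancel, leaving $F\simeq-\frac52e^{-2z}\,\Pi_2/z$. Thus

$$
S_{\rm M}\simeq\frac{G^2m}{2R^2}\int d\tau\;Q^-(\tau)\cdot\Pi_2\,Q^{+(4)}(\tau-2R).
\tag{18}
$$

This can be checked by following the wave. It reaches the companion with strain $2G\,\Pi_2\ddot Q/R$ and returns multiplied by $\mathcal A/R$, where $\mathcal A$ is the backscattering amplitude. The coupling $\frac14Q^-\cdot\ddot h$ then gives (18) with $\mathcal A=Gm$. The low-frequency cross section of a mass for gravitational waves is [17]

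$$
\frac{d\sigma}{d\Omega}=G^2m^2\,\frac{\cos^8(\vartheta/2)+\sin^8(\vartheta/2)}{\sin^4(\vartheta/2)} .
$$

At $\vartheta=\pi$ it equals $G^2m^2=\mathcal A^2$, in agreement with our result.

#### 4. $\lambda\sim R$

All terms of (17) are now comparable. Relative to the Burke-Thorne force they are of order $Gm/R$. For similar masses this is $v^3$, the same order as the tail of an isolated binary.

### C. Effects on long timescales

Let $Q=\sum_kQ_ke^{-i\omega_k\tau}$ be the quadrupole of an inner orbit of any eccentricity, away from resonance with the companion. The mean power drawn from the orbit is $-\langle\dot Q\cdot\delta S/\delta Q^-\rangle$. Pairing positive and negative frequencies selects the real part of $F$, so we define

$$
{\rm Re}\,F(-ix)=\sum_jf_j(x)\,\Pi_j,\qquad x>0 .
\tag{19}
$$

The corrected quadrupole formula is

$$
\mathcal P=\frac G5\sum_k\omega_k^6\;Q_k^*\cdot\Big[1+\frac{Gm}R\sum_jf_j(|\omega_k|R)\,\Pi_j\Big]Q_k .
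\tag{20}
$$

With $\chi(x)=4x\,[\pi/2-{\rm Si}(2x)]$, Eq. (16) gives

$$
\begin{aligned}
f_0={}&\chi-\Big(2-\frac1{x^2}+\frac3{x^4}-\frac{135}{x^6}\Big)\cos2x-\Big(\frac1x-\frac3{2x^3}-\frac{60}{x^5}+\frac{135}{2x^7}\Big)\sin2x+\frac{10}{x^2}+\frac{63}{x^4},\\
f_1={}&\chi-\Big(2-\frac1{x^2}+\frac{33}{x^4}-\frac{45}{x^6}\Big)\cos2x-\Big(\frac1x+\frac6{x^3}-\frac{135}{2x^5}+\frac{45}{2x^7}\Big)\sin2x+\frac5{x^2}-\frac{42}{x^4},\\
f_2={}&\chi-\Big(2-\frac{17}{2x^2}+\frac{21}{2x^4}\Big)\cos2x+\Big(\frac3{2x}-\frac{39}{4x^3}\Big)\sin2x-\frac{10}{x^2}+\frac{21}{2x^4}.
\end{aligned}
\tag{21}
$$

For small $x$,

$$
(f_0,f_1,f_2)=\Big(\frac{12}{x^2}-\frac{30}7,\;-\frac6{x^2}-\frac{38}7,\;-10\Big)+2\pi x\,(1,1,1)+O(x^2).
$$

For large $x$, the leading term is $f_2\simeq5\sin(2x)/(2x)$. The companion then enhances or reduces the loss according to the phase of the echo.

The terms that do not oscillate with $R$ can be written using only the static tidal field at the binary, $\bar{\mathcal E}_{ij}=-3Gm\,n^{\langle ij\rangle}/R^3$. With (3) and $\partial_k\partial_l\bar{\mathcal E}_{ij}=-105\,Gm\,n^{\langle ijkl\rangle}/R^5$, they give

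$$
\Delta\mathcal P_{\rm local}=-2G\,\bar{\mathcal E}_{ij}\big\langle\ddot Q_{ik}\ddot Q_{kj}\big\rangle-\frac{7G}{20}\,\partial_k\partial_l\bar{\mathcal E}_{ij}\big\langle\dot Q_{ij}\dot Q_{kl}\big\rangle .
\tag{22}
$$

By superposition, this local correction holds for any collection of slowly moving masses in the wave zone, within the approximations (1).

To obtain the decay rate we must also include the tidal distortion of the inner orbit, which is of the same order. Appendix B does this for a quasi-circular orbit. Let $\theta$ be the angle between its normal and $\mathbf n$. Define the semimajor axis $a_1$ through the adiabatic invariant $J=\mu\sqrt{Gm_1a_1}$, and set $x=2R\sqrt{Gm_1/a_1^3}$. Then

$$
\frac{da_1}{d\tau}=-\frac{64}5\frac{G^3m_1^2\mu}{a_1^3}\Big\{1+\frac{Gm}{R}\Big[\sum_jw_jf_j(x)+\frac{24}{x^2}P_2(\cos\theta)\Big]\Big\},
\tag{23}
$$

where $P_2$ is the Legendre polynomial and

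$$
w_0=\tfrac38\sin^4\theta,\qquad w_1=\tfrac12(1-\cos^4\theta),\qquad w_2=\tfrac18(1+6\cos^2\theta+\cos^4\theta).
$$

The effect is tiny for a stellar-mass companion: $Gm/R\sim10^{-8}$ for $100\,M_\odot$ at 100 AU. It is larger near a massive black hole. A binary with a three-day period at 40 AU from $4\times10^6M_\odot$ has $x\simeq1$ and $Gm/R\simeq10^{-3}$, so the correction can reach the percent level.

## V. Conclusions

We have extended the binary-binary force of [5] by the order-$G^2$ term that controls its secular effect away from resonance. The action (17) sums all orders in $R/\lambda$. Its three constants are fixed by near-zone theory, and it is checked by nine further near-zone coefficients, the equivalence principle, the tail kernel and the backscattering cross section. The resulting decay rate (23) is an ordinary evolution equation, with no delay equation left to solve.

We have not computed the order-$G^2$ corrections to the resonant term $S_{\rm BB}$, corrections in the outer velocity, or the regime $Gm\omega\gtrsim1$. A comparison with Teukolsky calculations [9] at $Gm\omega\ll1$ would test (21) at intermediate $x$, provided the source includes the oscillating force and torque on the inner binary. Equation (9) holds for any multipole, so the same method applies beyond the quadrupole once the corresponding constants are matched.

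## Appendix A: Near-zone matching

For $\lambda\gg R$, the reaction action through 3.5PN order is [18]

$$
S_{\rm RR}=-\frac G5\int dt\;I^-\cdot I^{+(5)}+\text{(mass octupole and current quadrupole terms)},
\tag{A1}
$$

where $I$ is the 1PN mass quadrupole of the whole system. In harmonic coordinates it is [19]

$$
I_{ij}=\sum_a\Big\{\tilde m_a\,y_a^{\langle ij\rangle}+\frac1{14}\frac{d^2}{dt^2}\big[m_a\,y_a^2\,y_a^{\langle ij\rangle}\big]-\frac{20}{21}\frac d{dt}\big[m_a\,v_a^k\,y_a^{\langle ijk\rangle}\big]\Big\}.
\tag{A2}
$$

Here $\tilde m_a=m_a(1+\frac32v_a^2-U_a)$, and $U_a$ is the Newtonian potential of the other bodies at body $a$.

We place the origin at binary 1. The octupole and current quadrupole sourced by $Q$ are then of order $m$, so they enter (A1) only at order $m^2$. Since $S_{\rm RR}$ is a perturbation, we may evaluate it on the conservative forced motion of the companion.

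The harmonic-gauge potentials of the quadrupole are [20]

$$
U=\frac G2\,\partial_i\partial_j\frac{Q_{ij}(t-R)}R,\qquad U_i=-\frac G2\,\partial_j\frac{\dot Q_{ij}(t-R)}R .
$$

Write $Q_{nn}=Q_{ij}n_in_j$. To the required order,

$$
U=\frac{3GQ_{nn}}{2R^3}-\frac{Gs^2Q_{nn}}{4R},\qquad 4\dot U_i=\frac{2Gs^2(Q\mathbf n)_i}{R^2}.
$$

A body at rest has acceleration $a_i=\partial_iU+4\dot U_i$, that is,

$$
\mathbf a=\frac{3G}{2R^4}\big(2Q\mathbf n-5Q_{nn}\mathbf n\big)+\frac{Gs^2}{R^2}\Big(\frac32Q\mathbf n+\frac34Q_{nn}\mathbf n\Big).
\tag{A3}
$$

Its displacement is $\boldsymbol\xi=\mathbf a/s^2$.

The oscillating part of $I$ has the form $I=[1+(Gm/R)M]Q$. We list the five contributions to $M$ as bilinear forms, contracting each with an STF tensor $p$.

1. The displacement of the companion, $2mR\,n^{\langle i}\xi^{j\rangle}$, gives $(6B-15C)/z^2+3B+\frac32C$.

2. The potential in its effective mass, $-mUR^2n^{\langle ij\rangle}$, gives $-\frac32C$.

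3. The second term of (A2) is $\frac17mR^3\big[(\mathbf n\cdot\mathbf a)\,n^{\langle ij\rangle}+n^{\langle i}a^{j\rangle}\big]$, with $\mathbf a$ Newtonian. It gives $\frac37B-\frac{12}7C$.

4. The third term is $-\frac{20}{21}mR^3a^kn^{\langle ijk\rangle}$. Since $p_{ij}a_kn^{\langle ijk\rangle}=p_{nn}\,\mathbf n\cdot\mathbf a-\frac25(p\mathbf n)\cdot\mathbf a$, it gives $\frac87B+\frac{10}7C$.

5. In binary 1, each effective mass carries a factor $1-Gm/R$, and so does each coordinate length relative to its proper value. Together these give $-3A$.

The sum is

$$
M=\frac{6B-15C}{z^2}-3A+\frac{32}7B-\frac27C .
$$

This operator is symmetric and even in $s$, so it acts equally on $I^+$ and $I^-$. Converting (A1) to proper time with $d\tau=(1-Gm/R)\,dt$ supplies a factor $1-4Gm/R$. The part of $F$ with even, non-positive powers of $z$ is therefore $2M-4$.

On the eigenspaces $j=0,1,2$, the pair $(B,C)$ takes the values $(\frac23,\frac23)$, $(\frac12,0)$ and $(0,0)$. The eigenvalues of $2M-4$ are thus $-12/z^2-30/7$, $\;6/z^2-38/7$ and $-10$. By (4),

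$$
2M-4=-\frac{246}{35}\,T_0+\Big(-\frac6{7z^2}+\frac{72}{49}\Big)T_2-\Big(\frac{12}{7z^2}+\frac8{245}\Big)T_4 .
$$

Comparing with $F=-2zu_0T_0-\frac57zu_2T_2-\frac17zu_4T_4$ gives (15).

## Appendix B: Averaged decay of a circular orbit

We work to first order in $\epsilon=Gm/R^3$. Let $\bar a$ be the mean radius of the inner orbit and $\nu$ its mean angular velocity in the orbital plane. The orbital average of $\bar{\mathcal E}_{ij}r^ir^j/r^2$ is $\epsilon P_2$, with $P_2=P_2(\cos\theta)$. Radial balance and the action variable are then

$$
\nu^2=\frac{Gm_1}{\bar a^3}+\epsilon P_2,\qquad J=\mu\nu\bar a^2 .
$$

With $J=\mu\sqrt{Gm_1a_1}$ and $\nu_0^2=Gm_1/a_1^3$, these give

$$
\bar a=a_1\Big(1-\frac{\epsilon P_2}{\nu_0^2}\Big),\qquad \nu=\nu_0\Big(1+\frac{2\epsilon P_2}{\nu_0^2}\Big).
\tag{B1}
$$

The remaining tidal distortions and the precession of the plane add terms of order $\epsilon$ to $Q$. These terms either have frequency $0$ or $4\nu$, or lie in tensor components orthogonal to the unperturbed one. They affect the loss rate only at second order.

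The unperturbed amplitude at frequency $2\nu$ is proportional to $e_ie_j$, where $\mathbf e$ is the complex unit vector of circular polarization in the orbital plane. Since $|\mathbf e\cdot\mathbf n|^2=\frac12\sin^2\theta$, the normalized amplitude has $B=\frac12\sin^2\theta$ and $C=\frac14\sin^4\theta$. Equation (2) then gives the weights $w_j$ used in (23).

The conservative dynamics preserves $J$ adiabatically. The reaction force changes it at the rate $-\mathcal P/\nu$, so (20) gives

$$
\frac{dJ}{d\tau}=-\frac{32}5\,G\mu^2\bar a^4\nu^5\Big[1+\frac{Gm}R\sum_jw_jf_j(x)\Big].
$$

From (B1), $\bar a^4\nu^5=a_1^4\nu_0^5\,(1+6\epsilon P_2/\nu_0^2)$, and $\epsilon/\nu_0^2=4Gm/(Rx^2)$. Using $da_1/a_1=2\,dJ/J$ gives (23).
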